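# Surfaces with $p_g=q=2$ and non-birational bicanonical map: the complete classification, and new examples in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciliberto and Mendes Lopes stated that a minimal surface of general type with $p_g=q=2$, non-birational bicanonical map and no genus 2 pencil is a double cover of a principally polarized abelian surface, with $K^2=4$. We show that this list is incomplete and prove the full classification. There are exactly three families, with $K^2=4,5,6$. The two missing families extend to every dimension $n\ge2$. They disprove the conjectured description of varieties with $q=\dim$, simple Albanese variety and non-birational bicanonical map.

## 1. Introduction

We work over $\mathbb C$. A surface of general type is *non-standard* if its bicanonical map is not birational and it has no pencil of curves of geometric genus 2.

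### Previous results

Non-standard surfaces with $p_g\ge4$ are regular, and the irregular ones with $p_g=3$ are the symmetric squares of genus 3 curves [CFM, CCM]. For $p_g=q=2$, the main theorem of [CM] asserts that the non-standard surfaces are the double covers of irreducible principally polarized abelian surfaces $(A,\Theta)$ branched along a divisor in $|2\Theta|$. This classification is quoted in later work, such as [BLNP, Zh].

A variety of maximal Albanese dimension is *primitive* if, for each $i>0$, only finitely many $\alpha\in\operatorname{Pic}^0$ have $H^i(\omega\otimes\alpha)\neq0$. Barja, Lahoz, Naranjo and Pareschi [BLNP] proved that a primitive variety of general type with $q>\dim$ and non-birational bicanonical map is birational to a theta divisor. They raised the question of examples with $q=\dim$ other than the double covers above.

For $q=\dim$ and simple Albanese variety, Zhang [Zh] proved that non-birationality forces $\chi(\omega)=1$. His introduction records the conjecture that such a variety is birational to a double cover of a principally polarized abelian variety, branched along a divisor in $|2\Theta|$.

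### A construction

Let $A'$ be an abelian variety of dimension $n\geq 2$. Let $D$ be an ample line bundle of type $(1,\dots,1,2)$ such that the pencil $P=|D|\cong\mathbb P^1$ has no fixed component. The group $G=K(D)\cong(\mathbb Z/2)^2$ of translations preserving the class of $D$ acts faithfully on $P$.

An *admissible cover* is a $G$-equivariant morphism $h:T\to P$ of degree $e$, where $T$ is a smooth connected projective curve with a $G$-action, such that
$$T/G\cong\mathbb P^1\qquad\text{and}\qquad (g(T),e)=(0,3)\ \text{ or }\ (1,2).$$
Regarding $h(t)$ as a divisor on $A'$, put
$$X'=\{(t,z)\in T\times A' : z\in h(t)\},\qquad X=X'/G. \tag{1}$$
The diagonal action of $G$ is free. Admissible covers of both kinds exist for every $(A',D)$; see §2.1.

### New results

**Theorem A.** *A minimal surface $S$ of general type with $p_g=q=2$ is non-standard if and only if its canonical model is one of the following.*

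| Type | Canonical model | $K_S^2$ | Albanese degree |
|---|---|---|---|
| I | A double cover of a principally polarized abelian surface $(A,\Theta)$ with $\Theta$ irreducible, defined by $\mathcal O(\Theta)$ and a reduced $B\in\lvert2\Theta\rvert$ with at most ADE singularities | 4 | 2 |
| II | The surface (1), with $n=2$ and an admissible cover with $(g(T),e)=(0,3)$ | 5 | 3 |
| III | The surface (1), with $n=2$ and an admissible cover with $(g(T),e)=(1,2)$ | 6 | 2 |

*In each case the bicanonical map has degree 2, and its involution induces $-1$ on the Albanese surface.*

With [CFM, CCM], this classifies all non-standard surfaces with $q\ge2$.

**Theorem B.** *Let $n\ge2$ and let $h$ be admissible. If $n>2$, assume that $h$ is simply branched over a free $G$-orbit. Then $X$ has Gorenstein canonical singularities and ample canonical class. Its smooth models are primitive, with*
$$q=n,\qquad p_g=2,\qquad \chi(\omega)=1.$$
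*The Albanese map is $X\to A'/G$, of degree $e$. Moreover*
$$K_X^n=\tfrac{n+3}{2}\,n!\quad\text{if } e=3,\qquad\qquad K_X^n=(n+1)!\quad\text{if } e=2.$$
*The bicanonical map of $X$ is not birational.*

If $A'$ is simple, then $|D|$ has no fixed component, because a sum of two ample divisors has $h^0\ge2^n$. A double cover branched in $|2\Theta|$ has canonical volume at most $2\cdot n!$, which is less than both volumes in Theorem B. This gives:

**Corollary C.** *The conjecture recorded in [Zh] is false in every dimension $n\ge2$.*

We do not claim a classification in dimension $n>2$.

### Relation to earlier work

The surfaces of types II and III were constructed after [CM]. Those of type II are the Chen–Hacon surfaces [CH, PP1], and their presentation (1) is due to Alessandro and Catanese [AC]. Those of type III are Penegini–Polizzi surfaces of type Ib [PP2]. In dimension 2, the new statements are that these surfaces are non-standard and that the list is now complete.

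The error in [CM] is in the proof of Proposition 6.5. There the quotient of $S$ by the bicanonical involution is mapped to the singular Kummer surface, and it is asserted that the resulting canonical divisor contains every contracted curve. This fails for a curve contracted to a node, which may dominate the exceptional curve of the crepant resolution without ramification.

Our proof uses no result of [CM]. We do follow its idea of showing that the bicanonical map separates general points of a paracanonical curve. The divisors $B_x$ of §3 come from [BLNP, Zh], and the rank 2 bundle of §4.2 is the one used by Reider [Re].

We write $\equiv$ for numerical equivalence, and often write line bundles additively.

## 2. The examples

### 2.1. Admissible covers exist

Choose a coordinate on $P$ in which $G$ is generated by $y\mapsto-y$ and $y\mapsto1/y$. For $\lambda^2\ne1$, the map
$$h_\lambda(y)=\frac{y(y^2+\lambda)}{\lambda y^2+1}$$
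is admissible of degree 3. The points with non-trivial stabilizer are $0,\infty,\pm1,\pm i$. For $\lambda\notin\{0,\pm1,\pm3\}$ the fibres over them are reduced. The ramification divisor has degree 4, so $h_\lambda$ is then simply branched over one free orbit.

For degree 2, let $T\to P$ be the double cover branched over a free orbit, with origin at a ramification point. Translations by $T[2]$ induce the double transpositions of the four branch points, and this identifies $T[2]$ with $G$. Choose a non-trivial character $\varepsilon:G\to\{\pm1\}$, and let $\gamma\in G$ act on $T$ by
$$t\mapsto\varepsilon(\gamma)t+\gamma.$$
The cover is equivariant and $T/G\cong\mathbb P^1$.

### 2.2. Singularities

In this subsection and in formula (2), $h:T\to P$ may be any finite morphism from a smooth connected projective curve. Put $Q=h^*\mathcal O_P(1)$, so that $X'\in|Q\boxtimes D|$. The general member of $|D|$ is reduced and irreducible by Bertini's theorem. Hence so is $X'$.

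Let $n=2$. The base scheme of $|D|$ has length 4 and is $G$-invariant, so it is one reduced orbit. The total space of the pencil is therefore smooth. All members of $|D|$ are reduced with at most nodes [Ba, p. 46]. Thus the base change $X'$ has at most $A_k$ singularities, **for every $h$**.

Now let $n$ be arbitrary. Suppose first that $h$ is the double cover branched over a free orbit. The divisor $X'$ on the abelian variety $T\times A'$ has $\chi(\mathcal O(X'))=4$. It is invariant under the diagonal group of translations $G\subset T[2]\times K(D)$, which has order 4. So it is an étale cover of an irreducible principal theta divisor. Such a divisor is normal with rational singularities [EL, Theorem 1]. Being Gorenstein, $X'$ has canonical singularities.

If $h$ is simply branched over a free orbit, each germ of $h$ is analytically isomorphic over $P$ to a germ of one of these double covers. So $X'$ again has Gorenstein canonical singularities.

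### 2.3. Invariants

By adjunction, $\omega_{X'}$ is the restriction of $(\omega_T\otimes Q)\boxtimes D$. With $\kappa=2g(T)-2+e$, we get
$$\chi(\omega_{X'})=2\,(g(T)-1+e),\qquad K_{X'}^n=2\,n!\,(n\kappa+e). \tag{2}$$

Let $h$ be as in Theorem B. Then $(\kappa,e)=(1,3)$ or $(2,2)$. So $K_X$ is ample, $\chi(\omega_X)=1$, and $K_X^n$ is as stated.

For $\alpha\in\operatorname{Pic}^0(A')$ and $i<n$, Kodaira vanishing gives
$$H^i(X',\alpha)\cong H^i(T\times A',\alpha). \tag{3}$$
Take $\alpha$ trivial and pass to $G$-invariants. Since $T/G$ is rational, $h^i(\mathcal O_X)=\binom ni$ for $i<n$. Thus $q=n$ and $p_g=2$.

The map $X\to A'/G$ has prime degree $e$, and $X$ is of general type, so this map is the Albanese map. The groups (3) vanish for non-trivial $\alpha$. By Serre duality, $X$ is primitive.

### 2.4. The bicanonical map

Choose the origin of $A'$ so that $D$ is symmetric, and put $V=H^0(D)$. The involution $-1$ commutes with $G$, and a Klein four-group is its own centralizer in $\mathrm{PGL}_2$. Hence, for some $\gamma_0\in G$, the involution
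$$j(z)=-z+\gamma_0$$
acts trivially on $P$. Lift $j$ to $D$ so that it acts trivially on $V$. This lift is an involution and commutes with the theta group of $D$. The line bundle
$$\mathcal L=D^{\otimes2}\otimes(\det V)^{-1}$$
is then linearized for $G\times\langle j\rangle$, since scalars in the theta group act trivially on it.

**Lemma 1.** *$G$ acts trivially on the $(-1)$-eigenspace $H^0(\mathcal L)^-$ of $j$.*

*Proof.* We apply the holomorphic Lefschetz formula to $H^0(\mathcal L)$, which has dimension $2^{n+1}$. A non-zero $\gamma\in G$ has no fixed points, so its trace is 0.

For every $\gamma\in G$, the involution $\gamma j$ has $2^{2n}$ fixed points, each with differential $-1$. Choose a lift $\tilde\gamma$ to $D$ with $\tilde\gamma^2=1$. Then $\tilde\gamma j$ is an involution of $D$, so it acts trivially on the fibres of $D^{\otimes2}$ at the fixed points. Its determinant on $V$ is $1$ if $\gamma=0$ and $-1$ otherwise. Hence
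$$\operatorname{tr}(j)=2^n,\qquad \operatorname{tr}(\gamma j)=-2^n\quad(\gamma\ne0).$$
The trace of $\gamma$ on $H^0(\mathcal L)^-$ is $\frac12(\operatorname{tr}\gamma-\operatorname{tr}\gamma j)$. This equals $2^{n-1}$ for every $\gamma$, including $\gamma=0$. ∎

**Lemma 2.** *If $R$ is the ramification divisor of an admissible cover, then $H^0(T,\omega_T(R))^G=0$.*

*Proof.* The divisor $R$ is $G$-invariant of degree 4. Stabilizers on $T$ are cyclic, so they have order at most 2. At a point with non-trivial stabilizer, $h$ is an odd function in suitable local coordinates, so the coefficient of that point in $R$ is even.

Thus $R$ is a free orbit or twice an orbit of length 2. In both cases it is a fibre of $T\to T/G=\mathbb P^1$. By the projection formula,
$$H^0(\omega_T(R))^G=H^0(\mathbb P^1,\omega_{\mathbb P^1}(1))=0.\qquad ∎$$

The tangent bundle of $P$ is equivariantly $\mathcal O_P(2)\otimes\det V$. Hence $\mathcal O_T(R)=\omega_T\otimes Q^2\otimes\det V$. The tautological section of $Q\boxtimes D$ defining $X'$ is invariant. So adjunction gives a $G\times\langle j\rangle$-equivariant isomorphism
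$$\omega_{X'}^{2}\cong\big(\omega_T(R)\boxtimes\mathcal L\big)|_{X'},$$
where $j$ acts trivially on $T$.

The bundle $\omega_T^2\otimes Q$ has degree $-1$ on $\mathbb P^1$, or degree 2 on an elliptic curve. In both cases $H^1((\omega_T^2\otimes Q)\boxtimes D)=0$. So the restriction map
$$H^0(\omega_T(R))\otimes H^0(\mathcal L)\longrightarrow H^0(\omega_{X'}^2)$$
is surjective. The $j$-anti-invariant part of $H^0(\omega_X^2)=H^0(\omega_{X'}^2)^G$ is therefore a quotient of
$$\big(H^0(\omega_T(R))\otimes H^0(\mathcal L)^-\big)^G=H^0(\omega_T(R))^G\otimes H^0(\mathcal L)^-=0,$$
by Lemmas 1 and 2.

So the involution of $X$ induced by $\mathrm{id}\times j$ acts trivially on $H^0(\omega_X^2)$. It is not the identity, since it induces $-1$ on $A'/G$. **This proves Theorem B.**

### 2.5. Surfaces of types I, II and III are non-standard

For type I we have $p_g=q=2$, $K^2=4$, and
$$H^0(2K)=H^0(2\Theta)\oplus H^0(\Theta).$$
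Choose the origin so that $\Theta$ is symmetric. All sections of $2\Theta$ are even, so $-1$ has two lifts to the cover. Both act trivially on the first summand, and they act by opposite signs on the one-dimensional second summand. One of them therefore acts trivially on $H^0(2K)$.

It remains to exclude genus 2 pencils on all three types. Let $a:S\to A$ be the Albanese map. For a fibration with fibre genus $g$ and base genus $b$ one has $q\le g+b$, with equality only for a birational product [Be]. So the base of a genus 2 pencil is not rational. It cannot have genus 2 either, because $a$ is surjective.

Thus a general member of the pencil is $N=a^*E_0$, where $E_0$ is a fibre of a map $A\to E$ onto an elliptic curve. It satisfies $K\cdot N=2$.

In type I, $K\cdot N=2\,\Theta\cdot E_0\ge4$, since $\Theta\cdot E_0=1$ would make $\Theta$ reducible.

In types II and III, let $m$ be the degree of the map from a general curve of $|D|$ to $E$. The four base points form a $G$-orbit and so have the same image in $E$. Hence $m\ge4$. Computing on $T\times A'$ gives $4K\cdot N=(\kappa+e)m=4m$, so again $K\cdot N\geq4$.

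This proves the "if" part of Theorem A.

## 3. Paracanonical curves

From now on $S$ is a minimal non-standard surface with $p_g=q=2$. Write $K=K_S$, let $\varphi$ be the bicanonical map, let $a:S\to A$ be the Albanese map, and put $\hat A=\operatorname{Pic}^0(S)$.

The map $a$ is surjective. Otherwise it would be a fibration over a genus 2 curve, and the inequality $\chi(\mathcal O_S)\ge(g-1)(b-1)$ of [Be] would give fibres of genus 2. Let $\omega_0\ne0$ be the pull-back of a holomorphic 2-form on $A$.

We use three standard facts.

* **(F1)** An effective divisor numerically equivalent to $K$ is 2-connected [Bo].
* **(F2)** An irreducible curve $M$ through a very general point has $M^2\ge0$ and geometric genus at least 2. If $M^2=0$, it is a smooth fibre of a fibration. Then $K\cdot M\ge4$, because $S$ has no genus 2 pencil.
* **(F3)** For such a curve, with normalization $\tilde M$, the map $\hat A\to\operatorname{Pic}^0(\tilde M)$ is non-zero. Its kernel is finite unless $a(M)$ is an elliptic curve. In that case $M$ lies in a fibre of a map onto an elliptic curve, so $M^2=0$.

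**Lemma 3.** *The map $(\varphi,a)$ is birational onto its image.*

*Proof.* Let $W$ be a smooth minimal model of the image. Let $\pi:\tilde S\to W$ be the induced morphism from a blow-up of $S$, and let $b:W\to A$ be the induced map.

For $\eta\in H^0(K)$, the function $\eta/\omega_0=\eta\omega_0/\omega_0^2$ lies in $\mathbb C(W)$. So $\eta$ descends to a 2-form on $W$, which is holomorphic by taking traces. Hence $p_g(W)=q(W)=2$. A surface of maximal Albanese dimension with $\chi>0$ is of general type, so $K_W$ is nef and big.

Write $\pi_*\omega_{\tilde S}=\omega_W\oplus\mathcal N$, where $\mathcal N$ is the kernel of the trace. The Grauert–Riemenschneider and Kawamata–Viehweg theorems give
$$H^i(\mathcal N\otimes\omega_W\otimes b^*\alpha)=0\qquad(i>0,\ \alpha\in\operatorname{Pic}^0A).$$

A section of $\mathcal N\otimes\omega_W$ gives a bicanonical form $f\omega_0^2$ on $\tilde S$ with $\operatorname{Tr}f=0$. But $f\in\mathbb C(W)$, so $f=0$. The Euler characteristic is independent of $\alpha$, so all cohomology of all these twists vanishes.

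By the Fourier–Mukai equivalence [Mu], $Rb_*(\mathcal N\otimes\omega_W)=0$. Since $b$ is generically finite, $\mathcal N$ has rank 0. Thus $\deg\pi=1$. ∎

By generic vanishing [GL], there is a dense open $U=-U\subset\hat A$ on which $h^0(\alpha)=h^1(\alpha)=0$. For $\alpha\in U$, the system $|K+\alpha|$ consists of a single curve $H_\alpha$. We shrink $U$ when necessary.

Let $\mathcal H\subset S\times\hat A$ be the closure of this family of curves. Write
$$\mathcal H=F\times\hat A+\mathcal M,\qquad H_\alpha=F+M_\alpha,$$
where every component of $\mathcal M$ dominates both factors.

Let $\mathcal P$ be the Poincaré bundle. By the seesaw principle, $\mathcal H$ is the divisor of a section
$$s\in H^0\big((K\boxtimes L)\otimes\mathcal P\big)$$
for some line bundle $L$ on $\hat A$. Its restriction $s_\alpha\in H^0(K+\alpha)$ is non-zero for all $\alpha$ outside a finite set $\Sigma\subset\hat A$.

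For general $x\in S$, let $B_x\subset\hat A$ be the fibre of $\mathcal M$ over $x$. Then
$$B_x\in|L\otimes\xi_{a(x)}|, \tag{4}$$
where $z\mapsto\xi_z$ is the isomorphism $A\cong\operatorname{Pic}^0(\hat A)$. Since $a$ is surjective, the general twist of $L$ is effective. So $L$ is ample.

Let $\iota=-1_{\hat A}$. The product $s(x,\alpha)s(x,-\alpha)$ lies in $H^0(2K)\otimes H^0(L\otimes\iota^*L)$. Hence, for $x,y$ in a dense open subset of $S$,
$$\varphi(x)=\varphi(y)\quad\Longrightarrow\quad B_x+\iota B_x=B_y+\iota B_y. \tag{5}$$
By (4) and (5), $\varphi(x)$ determines $a(x)$ up to finitely many choices. So $\varphi$ is generically finite.

**Lemma 4.** *For very general $\alpha$, the curve $M_\alpha$ is reduced and has at most two components. If it has two components $M_1,M_2$, then $K\cdot M_i\ge4$ for $i=1,2$.*

*Proof.* Write $M_\alpha=M_1+\dots+M_k$, allowing repetitions. As $\alpha$ varies, $M_i$ moves in an irreducible family $\mathcal F_i$ of positive dimension in the Hilbert scheme. Since $h^0(M_i)=1$, its class in $\operatorname{Pic}(S)$ varies too.

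The map
$$\mathcal F_1\times\dots\times\mathcal F_k\to\hat A,\qquad (M_i')\mapsto F+\textstyle\sum M_i'-K,$$
is dominant and has finite fibres over $U$. So $k\le2$. If $k=2$, both families are curves, and dominance shows that $M_1\ne M_2$ for general $\alpha$. If moreover $\mathcal F_1\ne\mathcal F_2$, the map is birational.

Let $k=2$. If $M_i^2=0$ or $M_i^2\ge2$, then (F2) or (F1) gives $K\cdot M_i\ge4$. So suppose that $M_1^2=1$.

The other members of $\mathcal F_1$ cut single points on $\tilde M_1$, and by (F3) these points vary. So $\mathcal F_1$ dominates $\tilde M_1$ and has geometric genus at least 2. Then $\mathcal F_1\times\mathcal F_2$ is not birational to an abelian surface. Hence $\mathcal F_1=\mathcal F_2$ and $M_1\cdot M_2=1$.

Now $\alpha\mapsto M_1\cap M_2$ is a dominant rational map $\hat A\dashrightarrow S$. This is impossible, as $S$ is of general type. ∎

## 4. The bicanonical involution

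**Proposition 5.** *Let $\Gamma\subset S\times S$ be an irreducible surface, different from the diagonal and dominating both factors. Assume that $\varphi(x)=\varphi(y)$ for general $(x,y)\in\Gamma$. Then, for general $(x,y)\in\Gamma$, the curves $B_x$ and $B_y$ have no common component.*

Suppose the contrary. Then
$$\{(x,y,\alpha):(x,y)\in\Gamma,\ (x,\alpha)\in\mathcal M,\ (y,\alpha)\in\mathcal M\}$$
has a three-dimensional component $I$ dominating $\Gamma$. Both projections $I\to\mathcal M$ are generically finite, so each dominates a component of $\mathcal M$.

Fix a very general point $(x,y,\alpha)\in I$. Then $\alpha$ is very general in $\hat A$, so it generates a Zariski dense subgroup. The points $x,y$ are distinct smooth points of $H_\alpha$, outside $F$ and outside the base locus of $|2K|$. With $\alpha$ fixed, the pair $(x,y)$ varies in a curve along which both points move.

We derive a contradiction in each case of Lemma 4.

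### 4.1. The case $M_\alpha=M_1+M_2$

Put $H=H_\alpha$, and say $x\in M:=M_1$. We have $H^1(K-\alpha)=H^2(K-\alpha)=H^1(2K)=0$. So $H^0(2K)$ surjects onto $H^0(\mathcal O_H(2K))$, and $H^1(\mathcal O_H(2K))=0$.

Also $\mathcal O_H(2K)=\omega_H(-\alpha)$. The points $x,y$ are not base points and are not separated. By duality on $H$, there is a section
$$u\in H^0(\mathcal O_H(\alpha+x+y))$$
that vanishes at neither $x$ nor $y$.

Suppose that $y\in M_2$. Then $\alpha+x$ is effective on $\tilde M$ for infinitely many $x$. So translation by $\alpha$ preserves the Abel–Jacobi curve $\tilde M\subset\operatorname{Pic}^1(\tilde M)$. By density, the whole image of $\hat A$ preserves it. This contradicts (F2) and (F3). Hence $y\in M$.

On $M_2$ the bundle $\alpha$ has degree 0 and is non-trivial, so $u$ vanishes on $M_2$. Let $\Delta\le H$ be the largest subdivisor on which $u$ vanishes, and put $N=H-\Delta$. Then $M_2\le\Delta$ and $M\le N$.

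The section $u$ induces a section of $\mathcal O_N(\alpha+x+y-\Delta)$ that is non-zero on every irreducible component of $N$. This bundle has total degree $2-\Delta\cdot N$. By (F1),
$$\Delta\cdot N=2,\qquad \mathcal O_N(x+y)\cong\mathcal O_N(\Delta-\alpha)=\mathcal O_N(K-N). \tag{6}$$

Lemma 4 gives $N^2=K\cdot N-2\ge2$, and likewise $\Delta^2\ge2$. By the Hodge index theorem, $N\equiv\Delta$ and $N^2=2$. Thus $K\equiv2N$ and $K\cdot N=K\cdot M=4$.

We claim that $N=M$. The divisor $F_1=N-M$ satisfies $K\cdot F_1=N\cdot F_1=0$, so it consists of $(-2)$-curves. Suppose $F_1\ne0$. Then $M^2=2+F_1^2\le0$, so $M$ is a fibre of a fibration. Its base is irrational, because $h^0(M)=1$. But $M\cdot F_1=-F_1^2>0$, so a rational curve dominates that base. This is absurd, and the claim follows.

So $M^2=2$ and $p_a(M)=4$. As $(x,y)$ moves, (6) shows that $\mathcal O_M(K-M)$ defines a degree 2 morphism $M\to\mathbb P^1$. Hence $\omega_M=\mathcal O_M(3(K-M))$. By adjunction, $\mathcal O_M(4M-2K)$ is trivial.

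The class $4M-2K$ is numerically trivial, so a positive multiple of it lies in $\hat A$. By (F3), $4M-2K$ is torsion in $\operatorname{Pic}(S)$. This is impossible: there are only countably many torsion classes, while $M$ is very general in a family whose class varies.

### 4.2. The case $M_\alpha$ irreducible

Now $\mathcal M$ is irreducible and reduced, so the components of $B_x$ are algebraically equivalent to each other. Rename our very general point $(x,y,\alpha_0)$, and let $C$ be a common component of $B_x$ and $B_y$ through $\alpha_0$. Then $L\equiv rC$, where $r$ is the number of components of $B_x$. In particular $C$ is ample.

Let $\tilde C$ be the normalization of $C$, of genus $g$. The addition map
$$\mu:\tilde C\times\tilde C\to\hat A$$
is generically finite of degree $C^2$. We will show that $r=1$.

**Step 1: $\mu$ contracts no curve to a point of $\Sigma$.** Otherwise $C=\gamma-C$ for some $\gamma\in\Sigma$, so $(x,\gamma-\alpha_0)\in\mathcal M$. Since $(x,\alpha_0)$ is very general in $\mathcal M$ and $\Sigma$ is finite, $\mathcal M$ is invariant under $\alpha\mapsto\gamma-\alpha$. Then $H_\alpha=H_{\gamma-\alpha}$ for general $\alpha$, which is absurd.

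**Step 2: a rank 2 bundle.** The set $\{x,y\}$ has the Cayley–Bacharach property for $|2K|$. So there is a locally free extension
$$0\to\mathcal O_S\to\mathcal E\to\mathcal I_{\{x,y\}}(K)\to0.$$
For $\alpha\in C\cap U$, the section $s_\alpha$ vanishes at $x$ and $y$. It lifts to a generator $e_\alpha$ of the one-dimensional space $H^0(\mathcal E\otimes\alpha)$. Up to scalars, these lifts are the restrictions of one section of $(\mathcal E\boxtimes\Lambda)\otimes\mathcal P$ on $S\times\tilde C$, for some line bundle $\Lambda$ on $\tilde C$.

Let $\Delta_\alpha$ be the divisorial part of the zero scheme of $e_\alpha$. Then $H_\alpha-\Delta_\alpha$ is effective and passes through $x$. Since $x\notin F$ and $M_\alpha$ is irreducible, $\Delta_\alpha\le F$. So $\Delta_\alpha$ equals a fixed divisor $\Delta$ on a smooth dense open subset $C^0\subset C\cap U$.

For $\alpha\in C^0$, the section $e_\alpha$ spans a saturated subsheaf $\mathcal O_S(\Delta-\alpha)\subset\mathcal E$. These subsheaves are pairwise non-isomorphic. Hence
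$$e_\alpha\wedge e_\beta\ne0\quad\text{in }H^0(K+\alpha+\beta)\qquad\text{for distinct }\alpha,\beta\in C^0. \tag{7}$$

For general $p\in S$, the map $\alpha\mapsto[e_\alpha(p)]\in\mathbb P(\mathcal E_p)$ is therefore non-constant, hence generically unramified. So the section $e_\alpha\wedge e_\beta$ on $S\times\tilde C\times\tilde C$ vanishes to order exactly 1 along $S\times\delta$, where $\delta$ is the diagonal.

**Step 3: intersection numbers.** For general $(\alpha,\beta)$ we have $h^0(K+\alpha+\beta)=1$. So the quotient
$$(e_\alpha\wedge e_\beta)/s_{\alpha+\beta}$$
is a rational section of $(\Lambda\boxtimes\Lambda)\otimes\mu^*L^{-1}$ on $\tilde C\times\tilde C$. By Steps 1 and 2, its divisor is $\delta$ plus a combination of fibres of the two projections.

Let $f_1,f_2$ be the fibre classes, and put $\ell=L\cdot C=\mu^*L\cdot f_i$. It follows that
$$\mu^*L\equiv(\ell+1)(f_1+f_2)-\delta.$$
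On $\delta$ the map $\mu$ is multiplication by 2, so $\mu^*L\cdot\delta=4\ell$. Since $\delta^2=2-2g$, this gives $\ell=g$. Taking the self-intersection,
$$2\ell^2-2g=(\mu^*L)^2=C^2\cdot L^2=\ell^2.$$
Hence $\ell=2$. As $\ell=rC^2$ and $C^2\ge2$, we get $r=1$.

Thus $B_x=C=B_y$, and (4) gives $a(x)=a(y)$. This contradicts Lemma 3 and proves Proposition 5. ∎

**Corollary 6.** *The map $\varphi$ has degree 2. For a suitable origin of $A$, its involution $\sigma$ satisfies $a\circ\sigma=-a$. Moreover $\sigma$ acts trivially on $H^0(2K)$ and on $H^0(K)$.*

*Proof.* Let $x\ne y$ lie in a general fibre of $\varphi$. By (5) and Proposition 5, $B_y\le\iota B_x$, so $B_y=\iota B_x$. A third point $y'$ of the fibre would have $B_{y'}=B_y$, contradicting Proposition 5. So $\deg\varphi=2$.

The involution $\sigma$ is biregular because $S$ is minimal. By (4), $a(x)+a(\sigma x)$ is constant, and we choose the origin to make this constant 0.

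Now $\sigma$ acts on $H^0(2K)$ by a scalar and fixes $\omega_0$. It fixes $\omega_0^2$, so the scalar is 1. Since $\omega_0H^0(K)\subset H^0(2K)$, it acts trivially on $H^0(K)$ too. ∎

## 5. End of the proof of Theorem A

The fixed locus of $\sigma$ consists of isolated points and a smooth curve $Z$, possibly empty or disconnected. The map $a$ contracts $Z$ to 2-torsion points.

By Corollary 6, the holomorphic Lefschetz number of $\sigma$ is $1+2+2=5$ on $\mathcal O_S$, and $h^0(2K)=K^2+1$ on $\mathcal O_S(2K)$. The involution acts trivially on the fibres of both bundles along the fixed locus. By the Lefschetz formula, the two numbers therefore differ by $\frac12(2K\cdot Z)$. Thus
$$K^2=4+K\cdot Z. \tag{8}$$

Suppose that $K^2=4$. By [BPS], a minimal surface of general type and maximal Albanese dimension with $K^2=4\chi$ has as canonical model a double cover of its Albanese surface, branched on an ample divisor with at most negligible (ADE) singularities. As $\chi=1$, the line bundle defining the cover is a principal polarization. It is irreducible, since a product polarization would give a genus 2 pencil. So $S$ is of type I.

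**From now on assume $K^2\ge5$.** By (8), $Z\ne0$.

### 5.1. The canonical pencil

Invariant 2-forms vanish along $Z$. So
$$|K|=|\Phi|+Z+Z',$$
where $|\Phi|$ is the moving part and $Z'\ge0$. By (8),
$$K\cdot\Phi+K\cdot Z'=4. \tag{9}$$

By (F2) and the Hodge index theorem, every curve through a very general point has canonical degree at least 3. So the general $\Phi$ is irreducible. By (F1), $\Phi^2\le K\cdot\Phi-2\le2$. The general $\Phi$ is then smooth, since a singular base point would force $\Phi^2\ge4$. The possibilities are
$$(K\cdot\Phi,\ \Phi^2,\ g(\Phi))=(3,1,3),\quad(4,2,4),\quad(4,0,3).$$

The curve $a(\Phi)$ is not elliptic. Otherwise the rational pencil $|\Phi|$ would dominate an elliptic quotient of $A$.

The involution $\sigma$ preserves each $\Phi$, and the 1-forms from $A$ give two independent anti-invariant forms on it. Hence $g':=g(\Phi/\sigma)\le g(\Phi)-2$.

A fixed point of $\sigma$ on the general $\Phi$ is a base point of $|\Phi|$ or lies on $Z$. The Hurwitz formula therefore gives
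$$2g(\Phi)+2-4g'\le\Phi^2+\Phi\cdot Z\le K\cdot\Phi.$$
This excludes $(3,1,3)$. In the other two cases it forces $g'=g(\Phi)-2$, and the cover $\Phi\to\Phi/\sigma$ is ramified.

Let $A'\to A$ be the isogeny corresponding to the image of $H_1(\Phi,\mathbb Z)$ in $H_1(A,\mathbb Z)$. This subgroup does not depend on the general $\Phi$. The map $\Phi\to A$ lifts to $\Phi\to A'$, and the lift identifies $\operatorname{Pic}^0(A')$ with the Prym surface of $\Phi\to\Phi/\sigma$.

Since the cover is ramified, $J(\Phi/\sigma)$ embeds in $J(\Phi)$, with induced polarization twice a principal one. So the complementary Prym surface has induced polarization of type $(2,2)$ if $g'=2$, and of type $(1,2)$ if $g'=1$ [BL, §12.1].

Let $C'$ be the image cycle of $\Phi$ in $A'$. Its homology class is the restriction of the intersection form of $\Phi$ to $H^1(A',\mathbb Z)$. Its self-intersection is twice the Pfaffian of that form. Thus
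$$C'^2=8\quad\text{if }g(\Phi)=4,\qquad\qquad C'^2=4\quad\text{if }g(\Phi)=3. \tag{10}$$

Suppose that $g(\Phi)=4$. Then $\Phi$ is nef and big, so $H^1(\alpha-\Phi)=0$ for all $\alpha\in\hat A$. Hence $\hat A\to\operatorname{Pic}^0(\Phi)$ is injective, and $A'=A$.

By (9), $Z'$ consists of $(-2)$-curves, so $a$ contracts $Z+Z'$. Thus $K\cdot a^*C'=C'^2=8$. The Hodge index theorem gives
$$64\ge K^2\,(a^*C')^2=8K^2\deg a\ge80,$$
a contradiction.

So $|\Phi|$ is a base point free pencil of genus 3 curves. By (10), $C'^2=4$. Since the intersection form of $A'$ is even, the cycle $C'$ is reduced. It has arithmetic genus 3, so $\Phi\to A'$ is an embedding.

### 5.2. Recovering the construction

Put $G=\ker(A'\to A)$ and $S'=S\times_AA'$. This is a connected étale $G$-cover of $S$. The preimage of a general $\Phi$ consists of $|G|$ disjoint copies of $\Phi$. So in the Stein factorization
$$S'\to T\to\mathbb P^1,$$
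the second map is Galois with group $G$. The general fibre of $S'\to T$ embeds in $A'$ as a smooth curve $C'_t$ with self-intersection 4.

The lift $(p,z)\mapsto(\sigma p,-z)$ of $\sigma$ induces an automorphism of $T$ over $\mathbb P^1$, that is, an element of $G$. Compose the lift with the inverse of that element. The result preserves every fibre of $S'\to T$ and covers a map $j(z)=-z+\gamma_0$ of $A'$. Hence every $C'_t$ is $j$-invariant.

A numerical class on $A'$ contains only finitely many $j$-invariant line bundles. So all the curves $C'_t$ lie in a single linear system $|D|$, of type $(1,2)$. They are irreducible and cover $A'$, so $|D|$ has no fixed component. The group $G$ permutes them, so $G\subset K(D)$.

We obtain a $G$-equivariant finite morphism $h:T\to|D|$, of some degree $e$, and an equivariant birational morphism
$$S'\to X'=\{(t,z):z\in h(t)\}.$$
Here $e\ge2$, because $S'$ is not birational to $A'$.

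By §§2.2–2.3, $X'$ has only rational double points and $K_{X'}$ is nef. So $S'$ is its minimal resolution. Formula (2) gives
$$|G|=2\,(g(T)-1+e),\qquad |G|\,K^2=4\,(4g(T)-4+3e).$$

In particular $|G|$ is 2 or 4. If $|G|=2$, then $(g(T),e)=(0,2)$ and $K^2=4$, contrary to our assumption. Hence $G=K(D)$, and
$$(g(T),e,K^2)=(0,3,5)\quad\text{or}\quad(1,2,6).$$

Since $T/G=\mathbb P^1$, the cover $h$ is admissible. Since $K_{X'}$ is ample, $X'/G$ is the canonical model of $S$. So $S$ is of type II or III. Together with §2.5 and Corollary 6, **this proves Theorem A.** ∎

## References

* [AC] M. Alessandro, F. Catanese, *On the components of the Main Stream of the moduli space of surfaces of general type with $p_g=q=2$*, arXiv:2212.14872.
* [Ba] W. Barth, *Abelian surfaces with (1,2)-polarization*, Adv. Stud. Pure Math. 10 (1987).
* [Be] A. Beauville, *L'inégalité $p_g\ge2q-4$ pour les surfaces de type général*, appendix to a paper of O. Debarre, Bull. Soc. Math. France 110 (1982).
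* [BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.
* [BLNP] M. A. Barja, M. Lahoz, J. C. Naranjo, G. Pareschi, *On the bicanonical map of irregular varieties*, arXiv:0907.4363.
* [Bo] E. Bombieri, *Canonical models of surfaces of general type*, Publ. Math. IHÉS 42 (1973).
* [BPS] M. A. Barja, R. Pardini, L. Stoppino, *Surfaces on the Severi line*, arXiv:1504.06590.
* [CCM] F. Catanese, C. Ciliberto, M. Mendes Lopes, *On the classification of irregular surfaces of general type with nonbirational bicanonical map*, Trans. Amer. Math. Soc. 350 (1998).
* [CFM] C. Ciliberto, P. Francia, M. Mendes Lopes, *Remarks on the bicanonical map for surfaces of general type*, Math. Z. 224 (1997).
* [CH] J. A. Chen, C. D. Hacon, *A surface of general type with $p_g=q=2$ and $K_X^2=5$*, Pacific J. Math. 223 (2006).
* [CM] C. Ciliberto, M. Mendes Lopes, *On surfaces with $p_g=q=2$ and non-birational bicanonical map*, arXiv:math/0012211.
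* [EL] L. Ein, R. Lazarsfeld, *Singularities of theta divisors and the birational geometry of irregular varieties*, J. Amer. Math. Soc. 10 (1997).
* [GL] M. Green, R. Lazarsfeld, *Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville*, Invent. Math. 90 (1987).
* [Mu] S. Mukai, *Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves*, Nagoya Math. J. 81 (1981).
* [PP1] M. Penegini, F. Polizzi, *On surfaces with $p_g=q=2$, $K^2=5$ and Albanese map of degree 3*, arXiv:1011.4388.
* [PP2] M. Penegini, F. Polizzi, *Surfaces with $p_g=q=2$, $K^2=6$ and Albanese map of degree 2*, arXiv:1105.4983.
* [Re] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).
* [Zh] L. Zhang, *On the bicanonical map of primitive varieties with $q(X)=\dim X$: the degree and the Euler number*, arXiv:1210.2060.
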